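\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Ns}{\mathfrak{N}_{\sigma}}
\newcommand{\eop}{\hfill$\square$}
\begin{document}

\title{A short proof of the structure theorem for finite $\sigma$-soluble $P\sigma T$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a partition $\sigma=\{\sigma_i\mid i\in I\}$ of the primes. A subgroup of a finite $\sigma$-soluble group is \emph{$\sigma$-permutable} when it permutes with all Hall $\sigma_i$-subgroups for all $i$. Skiba determined the $\sigma$-soluble groups in which this relation is transitive.

We give a direct proof of both halves of his theorem. It uses neither minimal counterexamples nor $\sigma$-subnormal subgroups. Apart from elementary group theory, it needs only the existence of Hall subgroups in $\pi$-separable groups and the Schur--Zassenhaus theorem for an abelian normal subgroup.
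\end{abstract}

\section{Introduction}

Only finite groups occur in this note, and $G$ stands for such a group. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. For a set of primes $\pi$ with complement $\pi'$, the largest normal $\pi$-subgroup of $G$ is $O_\pi(G)$, and the subgroup generated by the $\pi'$-elements is $O^\pi(G)$. The latter is the smallest normal subgroup whose quotient is a $\pi$-group, and it maps onto $O^\pi(G/N)$ in every quotient $G/N$. A \emph{power automorphism} is an automorphism leaving every subgroup invariant.

A partition $\sigma=\{\sigma_i\mid i\in I\}$ of the set of all primes is fixed from now on. In the terminology of \cite{S15,S17}, a group is \emph{$\sigma$-primary} if it is a $\sigma_i$-group for some $i$, \emph{$\sigma$-nilpotent} if it is a direct product of $\sigma$-primary groups, and \emph{$\sigma$-soluble} if its chief factors are $\sigma$-primary. Subgroups, quotients and direct products of $\sigma$-nilpotent groups are plainly $\sigma$-nilpotent. So $G$ has a normal subgroup $G^{\Ns}$, the \emph{$\sigma$-nilpotent residual}, such that $G/N$ is $\sigma$-nilpotent exactly when $G^{\Ns}\le N$. In particular, $G^{\Ns}\le O^{\sigma_i}(G)$ for all $i$.

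{\bf Definition 1.1} (Skiba \cite{S15,S17}). A subgroup $A$ is \emph{$\sigma$-permutable} in $G$ if, for each $i$, the group $G$ has Hall $\sigma_i$-subgroups and $AH=HA$ for every such subgroup $H$. The group $G$ is a \emph{$P\sigma T$-group} if $K$ is $\sigma$-permutable in $G$ whenever $K$ is $\sigma$-permutable in a $\sigma$-permutable subgroup $L$ of $G$.

{\bf Remark 1.2.} (i) In \cite{S15} the subgroup $A$ is only asked to permute with one conjugacy class of Hall $\sigma_i$-subgroups for each $i$. The proofs below are valid for either definition: they use only one class when permutability is assumed, and treat all Hall subgroups when it is proved.

(ii) If every $\sigma_i$ consists of one prime, then $\sigma$-soluble and $\sigma$-nilpotent mean soluble and nilpotent, and the $P\sigma T$-groups are the \emph{$PST$-groups}.

Soluble $PST$-groups were described by Agrawal \cite{Agr}, and arbitrary ones by Robinson \cite{Rob}. Skiba studied the problem for general $\sigma$ in \cite{S15}, solved it under an extra hypothesis on the Hall subgroups in \cite{S16}, and then obtained the theorem below (see also \cite{S18}). Further characterizations and extensions can be found in \cite{Ad,SRob}. Our aim is to prove this theorem by simpler means.

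{\bf Theorem A} (Skiba \cite[Theorem A]{S17}). {\sl Let $G$ be a $\sigma$-soluble $P\sigma T$-group and put $D=G^{\Ns}$. Then:}

(i) {\sl $D$ is an abelian Hall subgroup of odd order, $G=D\rtimes M$ for a $\sigma$-nilpotent subgroup $M$, and $G$ acts on $D$ by power automorphisms;}

(ii) {\sl for each $i$, some Hall $\sigma_i$-subgroup of $G$ contains a normal complement to $O_{\sigma_i}(D)$.}

{\sl In the other direction, any group $G$ with subgroups $D$ and $M$ satisfying} (i) {\sl and} (ii) {\sl is a $P\sigma T$-group.}

The argument in \cite{S17} runs through three minimal counterexamples, counting the one for an auxiliary theorem. It relies on the theory of $\sigma$-subnormal and $\sigma$-permutable subgroups from \cite{S15}, on a factorization lemma of Knyagina and Monakhov, and on the conjugacy of Hall $\sigma_i$-subgroups in $\sigma$-soluble groups, whose standard proof uses the Feit--Thompson theorem. We need none of these.

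For the first half of Theorem A we observe that a $p$-group on which a $p'$-group acts by power automorphisms is the union of its fixed points and its commutator with the acting group. It must therefore equal one of the two. Applied to a Sylow subgroup, this shows in one step that $D$ is a Hall subgroup of odd order. For the second half we identify the $\sigma$-permutable subgroups by a condition whose transitivity is evident, namely (b) in the next statement.

{\bf Theorem B.} {\sl Let $G=D\rtimes M$ satisfy Conditions} (i) {\sl and} (ii) {\sl of Theorem A. For a subgroup $A$ of $G$ the following are equivalent:}

(a) {\sl $A$ is $\sigma$-permutable in $G$;}

(b) {\sl each element of prime power order in $D$ belongs to $A$ or centralizes $A$;}

(c) {\sl $D$ normalizes $A$.}

When every $\sigma_i$ consists of one prime, (ii) follows from (i), because $O_p(D)$ is either trivial or a Sylow subgroup of $G$. Hence Theorems A and B contain the following.

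{\bf Corollary 1.3} (for the first assertion, Agrawal \cite{Agr}). {\sl A soluble group is a $PST$-group exactly when its nilpotent residual $D$ is an abelian Hall subgroup of odd order on which the group acts by power automorphisms. In such a group, a subgroup permutes with all Sylow subgroups if and only if $D$ normalizes it.}

Several ingredients are not new, although we prove them here. Lemma 2.5 is a form of Robinson's condition ${\bf N}_p$ \cite{Rob}, which was used for soluble $PST$-groups by Beidleman and Heineken \cite{BH} and for general $\sigma$ by Skiba \cite{SRob}. Its proof is the usual normalizer argument of Schmid \cite{Sch} and \cite[Lemma 3.1]{S15}; see also \cite{Lin}. Lemma 2.4 is an elementary variant of classical facts about power automorphisms \cite{Co,Hup}. Passing to a quotient in which a Hall $\sigma_i$-subgroup is normal is a device from \cite{S16,S17}. The closest precursors of Theorem B that we know are the proof of \cite[Theorem 4.1]{S17} and \cite[Lemma 2.7]{LGSS}, where $\sigma$-primary $\sigma$-subnormal subgroups of $M$ are shown to be normalized, respectively centralized, by $D$.

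Section 4 records a local characterization that comes out of the proof.

\section{Preliminary results}

The first assertions of Lemmas 2.1 and 2.2 are textbook theorems. Recall that a group is \emph{$\pi$-separable} if it has a normal series in which each factor is a $\pi$-group or a $\pi'$-group.

{\bf Lemma 2.1} (see \cite[Chapter 3]{Is}). {\sl A $\pi$-separable group has a Hall $\pi$-subgroup. Consequently, every subgroup of a $\sigma$-soluble group has a Hall $\sigma_i$-subgroup and a Hall $\sigma_i'$-subgroup for each $i$.}

If $H$ is a Hall $\sigma_j$-subgroup of $G$ and $p\in\sigma_j$, then by Sylow's theorem every $p$-element lies in a conjugate of $H$. So if one Hall $\sigma_j$-subgroup is chosen for each $j\ne i$, the conjugates of these subgroups generate $O^{\sigma_i}(G)$.

{\bf Lemma 2.2.} {\sl Let $D$ be an abelian normal Hall subgroup of $G$.}

(1) (Schur--Zassenhaus, see \cite[Chapter 3]{Is}) {\sl $D$ has a complement $M$ in $G$, and every complement has the form $M^d$ with $d\in D$.}

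(2) {\sl For each $A\le G$ there is $d\in D$ with $A=(A\cap D)(A\cap M^d)$.}

{\bf Proof of (2).} By (1), $A\cap D$ has a complement $B$ in $A$. Both $B$ and $DB\cap M$ complement $D$ in $DB$, so $B=(DB\cap M)^d\le M^d$ for some $d\in D$. \eop

{\bf Lemma 2.3.} {\sl Let $z$ be a $p$-element, and let $x$ induce on $\langle z\rangle$ a non-trivial automorphism of order prime to $p$. Then $p$ is odd and $[z,x]$ generates $\langle z\rangle$.}

{\bf Proof.} Let $z$ have order $p^n$ and let $z^x=z^k$, where $p\nmid k$. The residues modulo $p^n$ that are congruent to $1$ modulo $p$ form a multiplicative group of order $p^{n-1}$. Hence $k\not\equiv1\pmod p$. It follows that $p\ne2$ and that $[z,x]=z^{k-1}$ is a generator. \eop

{\bf Lemma 2.4.} {\sl Let $V$ be a $\pi$-subgroup of $G$, all of whose subgroups are normalized by $R=O^\pi(G)$.}

(1) {\sl $V\cap R\le Z(V)$.}

(2) {\sl If $S$ is a $p$-subgroup of $V$ and $[S,R]\ne1$, then $p$ is odd and $S=[S,R]$.}

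{\bf Proof.} Cyclic groups have abelian automorphism groups, so $R'$ centralizes every cyclic subgroup of $V$. Thus $R/C_R(V)$ is abelian. Being generated by $\pi'$-elements, it is a $\pi'$-group. Hence the $\pi$-group $V\cap R$ lies in $C_R(V)$, which is (1).

In (2) we have $p\in\pi$, so $R$ induces a $p'$-group of automorphisms on $S$. Lemma 2.3 shows that $p$ is odd and that every element of $S$ outside $C_S(R)$ belongs to $[S,R]$. Therefore
$$S=C_S(R)\cup[S,R].$$
No group is the union of two proper subgroups, and $C_S(R)\ne S$. So $S=[S,R]$. \eop

The next lemma is the only place where transitivity is used as a hypothesis.

{\bf Lemma 2.5.} {\sl Let $G$ be a $\sigma$-soluble $P\sigma T$-group and $N\trianglelefteq G$. Then, for each $i$, every subgroup of $O_{\sigma_i}(G/N)$ is normalized by $O^{\sigma_i}(G/N)$.}

{\bf Proof.} Let $K/N=O_{\sigma_i}(G/N)$ and $N\le X\le K$. Let $U$ be a Hall $\sigma_j$-subgroup of $K$. If $j\ne i$, then $U\le N\le X$. If $j=i$, then $UN=K$ and so $UX=K$. Thus $X$ is $\sigma$-permutable in $K$. The normal subgroup $K$ is $\sigma$-permutable in $G$, hence so is $X$.

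Now let $E$ be a Hall $\sigma_j$-subgroup of $G$ with $j\ne i$. Then $XE$ is a subgroup and $E\cap K\le N$, so
$$X=X(E\cap K)=XE\cap K\trianglelefteq XE.$$
The subgroups $E$ generate $O^{\sigma_i}(G)$, which therefore normalizes $X$. \eop

{\bf Lemma 2.6.} {\sl Let $G=D\rtimes M$ satisfy Condition} (i) {\sl of Theorem A. Then Condition} (ii) {\sl is equivalent to}

(ii$^*$) {\sl for each $i$, every $\sigma_i$-element of $G$ centralizes $O_{\sigma_i}(D)$.}

{\sl If these conditions hold, then every subgroup $L$ of $G$ satisfies} (i) {\sl and} (ii) {\sl with $L\cap D$ in place of $D$.}

{\bf Proof.} Put $D_i=O_{\sigma_i}(D)$ and $M_i=O_{\sigma_i}(M)$. Then $D_i$ is an abelian normal subgroup of $G$, and $D_iM_i$ is a Hall $\sigma_i$-subgroup. Under (ii), some Hall $\sigma_i$-subgroup has $D_i$ as a direct factor and so centralizes it. Then $G/C_G(D_i)$ is a $\sigma_i'$-group, which gives (ii$^*$). Under (ii$^*$) we have $D_iM_i=D_i\times M_i$, which gives (ii).

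By Lemma 2.2(2), $L=(L\cap D)\rtimes(L\cap M^d)$ for some $d\in D$. Conditions (i) and (ii$^*$) clearly pass to this decomposition. \eop

\section{Proofs of Theorems A and B}

{\bf Proof of Theorem B.} Every subgroup of $D$ is normal in $G$ by (i). As before, $G$ has the Hall $\sigma_i$-subgroups $D_iM_i$, where $D_i=O_{\sigma_i}(D)$ and $M_i=O_{\sigma_i}(M)$.

(a) $\Rightarrow$ (b). Let $z\in D$ be a $p$-element that does not centralize $A$. Then $z$ fails to commute with some $q$-element $a\in A$, for some prime $q$. Let $q\in\sigma_j$. By (ii$^*$), $p\notin\sigma_j$, so $[z,a]$ generates $\langle z\rangle$ by Lemma 2.3. Choose a Hall $\sigma_j$-subgroup $H$ of $G$ containing $a$. Then $T=H^zA$ is a subgroup, and it contains $(a^{-1})^za=[z,a]$. Thus $\langle z\rangle$ is a normal $p$-subgroup of $T$. The index $|T:A|$ divides $|H|$, so $A$ contains a Sylow $p$-subgroup of $T$. Hence $z\in A$.

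(b) $\Rightarrow$ (c). The elements of prime power order generate $D$, and each of them normalizes $A$.

(c) $\Rightarrow$ (a). Let $H$ be any Hall $\sigma_i$-subgroup of $G$. By Lemma 2.2(2), $H\le D_iM_i^x$ for some $x\in D$. Comparing orders gives $H=D_iM_i^x$, so $M^x$ normalizes $H$. By the same lemma, $A=(A\cap D)(A\cap M^y)$ for some $y\in D$. Conjugating by $y^{-1}x$, which normalizes $A$, we get $A=(A\cap D)(A\cap M^x)$. Therefore
$$AH=(A\cap D)\,(A\cap M^x)H$$
is the product of the normal subgroup $A\cap D$ and the subgroup $(A\cap M^x)H$. So $AH$ is a subgroup, that is, $AH=HA$. \eop

{\bf Proof of Theorem A.} {\sl Necessity.} Let $G$ be a $\sigma$-soluble $P\sigma T$-group and $D=G^{\Ns}$. By Lemma 2.5, we may apply Lemma 2.4 with $\pi=\sigma_i$ to any normal $\sigma_i$-subgroup of any quotient of $G$. In each step below, once $i$ is chosen, $H$ is a Hall $\sigma_i$-subgroup of $G$, $Q$ is a Hall $\sigma_i'$-subgroup of $G$, and $R=O^{\sigma_i}(G)$. Thus $G=HQ$, and $R$ contains both $Q$ and $D$.

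(1) {\sl $D$ is nilpotent.}

Let $V=K/N$ be a chief factor of $G$ with $K\le D$, and choose $i$ so that $V$ is a $\sigma_i$-group. Since $K\le R$, Lemma 2.4(1) in $G/N$ shows that $V$ is abelian. So $V$ is a vector space over a prime field. The elements of $Q$ leave all its subspaces invariant, and hence act as scalars. Thus, with $C=C_G(V)$, the subgroup $QC/C$ is central in $G/C$. It follows that $G/C=(HC/C)\times(QC/C)$ is $\sigma$-nilpotent, so $D\le C$. A chief series of $G$ through $D$ therefore yields a central series of $D$.

(2) {\sl Let $P\ne1$ be the Sylow $p$-subgroup of $D$, where $p\in\sigma_i$. Then $P\le Z(H)$, $p$ is odd, and $P$ is a Sylow subgroup of $G$.}

By (1), $D=P\times N$ with $N=O_{p'}(D)$, and both factors are normal in $G$. In particular, $P\le H$. Use bars for images in $G/N$, so that $1\ne\bar D=\bar P\le\bar H$. Since $\bar G/\bar D$ is $\sigma$-nilpotent,
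$$\bar H\trianglelefteq\bar G,\qquad [\bar H,\bar R]\le\bar P,\qquad \bar Q\simeq\bar G/\bar H\ \text{ is $\sigma$-nilpotent}.$$
Lemma 2.4(1) gives $\bar P\le\bar H\cap\bar R\le Z(\bar H)$. Hence $[P,H]\le P\cap N=1$.

The group $\bar G=\bar H\rtimes\bar Q$ is not $\sigma$-nilpotent, because $D\nleq N$. So $\bar Q$ does not centralize $\bar H$, and $[S,\bar R]\ne1$ for some Sylow subgroup $S$ of $\bar H$. By Lemma 2.4(2), $S$ has odd order and
$$1\ne S=[S,\bar R]\le\bar P.$$
But $S$ is a Sylow subgroup of $\bar G$ and $\bar P$ is a $p$-group, so $S=\bar P$. Thus $p$ is odd. As $N$ is a $p'$-group, $P$ is a Sylow subgroup of $G$.

(3) {\sl Conditions} (i) {\sl and} (ii) {\sl hold.}

By (1) and (2), $D$ is an abelian Hall subgroup of odd order. By Lemma 2.2(1) it has a complement $M\simeq G/D$, which is $\sigma$-nilpotent. With $P$ as in (2), each subgroup of $P$ is centralized by $H$, and is normalized by $Q$ by Lemma 2.5. So it is normal in $G=HQ$. Every subgroup of $D$ is a product of such subgroups, and (i) follows. Finally, (2) shows that $H$ centralizes $O_{\sigma_i}(D)$. Taking $H=O_{\sigma_i}(D)O_{\sigma_i}(M)$, we see that this product is direct, which is (ii).

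{\sl Sufficiency.} Suppose that $D$ and $M$ satisfy (i) and (ii). Let $K$ be $\sigma$-permutable in $L$, and $L$ $\sigma$-permutable in $G$. Take $z\in D$ of prime power order. By Theorem B, either $z$ centralizes $L$, and hence $K$, or $z\in L\cap D$. In the second case we apply Theorem B to $L$, as Lemma 2.6 allows, and find that $z$ belongs to $K$ or centralizes $K$. So $K$ satisfies Condition (b) of Theorem B in $G$, and is $\sigma$-permutable in $G$. \eop

\section{A local characterization of $\sigma$-soluble $P\sigma T$-groups}

The proof also gives the following $\sigma$-analogue of the characterization of soluble $PST$-groups by the conditions ${\bf N}_p$. We claim no novelty for the statement; compare \cite{BH,SRob}.

{\bf Theorem 4.1.} {\sl A $\sigma$-soluble group $G$ is a $P\sigma T$-group if and only if, for all $i$ and all $N\trianglelefteq G$, the $\sigma_i'$-elements of $G/N$ induce power automorphisms on $O_{\sigma_i}(G/N)$.}

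{\bf Proof.} The stated condition is the conclusion of Lemma 2.5, so it is necessary. Steps (1)--(3) above use nothing about the $\sigma$-soluble group $G$ beyond this condition. It therefore implies (i) and (ii), and these imply that $G$ is a $P\sigma T$-group. \eop

{\bf Corollary 4.2} (Skiba \cite[Corollary 1.4]{S17}). {\sl The class of $\sigma$-soluble $P\sigma T$-groups is closed under subgroups and quotients.}

{\bf Proof.} For subgroups, combine Theorem A with Lemma 2.6. For quotients, note that they inherit the condition in Theorem 4.1. \eop

\end{document}
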